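\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CX}{\mathcal X}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\dd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}

\title{The range of degrees in Oka's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus type, Alexander polynomial, cyclic covering, orbifold pencil}
\subjclass[2020]{Primary 14H30; Secondary 14H50, 32S55}

\begin{document}

\begin{abstract}
An irreducible plane sextic with nontrivial Alexander polynomial is known to be of torus type. We find all degrees in which the same is true for irreducible hypersurfaces other than plane curves and cones over them: these are $6$, the prime powers, and the products of two distinct odd primes except $15$. For plane curves the answer is the same, up to finitely many possible exceptions in each degree $3q$. In all other degrees we construct infinitely many counterexamples.
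\end{abstract}

\maketitle

\section{Introduction}

Oka's conjecture \cite{EO}, proved by A.~Degtyarev \cite{D1,D2}, says that the Alexander polynomial detects whether an irreducible plane sextic is of torus type. This statement makes sense in any degree, and the purpose of this paper is to find the degrees in which it holds. No restrictions are imposed on the singularities.

Let $C=\{f=0\}\subset\PP^n$, $n\ge2$, be an irreducible complex hypersurface of degree~$d$. We say that $C$ is of \emph{torus type} $(a,b)$, where $a,b\ge2$, if $f=u^a-v^b$ for some forms $u$, $v$ of degrees $d/a$, $d/b$. Since $f$ is irreducible, $a$ and $b$ are then coprime. More generally, $C$ is of \emph{quasi-torus type} if $fh^{ab}=u^a-v^b$ for some coprime $a,b\ge2$ and nonzero forms $u,v,h$.

The \emph{Alexander polynomial} $\Delta_C$ is the characteristic polynomial of the monodromy on $H^1(F;\C)$, where $F=\{f=1\}\subset\C^{n+1}$, see \cite{Lib,Oka}. It is an invariant of the group $\pi_1(\PP^n\smallsetminus C)$, and hence does not change under passing to a generic plane section. It is a product of cyclotomic polynomials $\Phi_m$ with $m\mid d$; by a theorem of Zariski \cite{Zar}, $m$ is never a prime power. (We count $1$ as a prime power.) Consider the following properties:
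\begin{itemize}
\item[(T)] $C$ is of torus type;
\item[(G)] $\pi_1(\PP^n\smallsetminus C)$ has a quotient $\Z/a*\Z/b$ with $a,b\ge2$;
\item[(A)] $\Delta_C\ne1$.
\end{itemize}
The implications $\mathrm{(T)}\Rightarrow\mathrm{(G)}\Rightarrow\mathrm{(A)}$ are well known in all degrees, cf.~\cite{Oka}. The first one follows by degeneration from a generic curve of torus type, and the second one holds because the commutant of $\Z/a*\Z/b$ is free and nontrivial. The main theorem of \cite{D2} states that, for plane sextics, the three properties are equivalent (and that they are equivalent to the existence of a quotient $\mathbb S_3$, a condition that we do not discuss). Let us call $C$ \emph{exceptional} if it satisfies (A) but not (T).

In higher degrees, Cogolludo-Agust\'{\i}n and Libgober \cite{CL} proved that an irreducible curve with only nodes and cusps satisfies (A) if and only if it is of quasi-torus type. Kloosterman \cite{Kl} found a curve of this kind, of degree $12$, that has no torus structure of type $(2,3)$. Artal Bartolo, Cogolludo-Agust\'{\i}n, and Libgober \cite{ACL} derived orbifold pencils from the assumption that a certain Albanese image is a curve, and gave an example showing that such a pencil need not exist in general. Our principal result is the following.

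\begin{theorem}[Main Theorem]\label{main}
For a positive integer $d$, the following are equivalent:
\begin{enumerate}
\item $d$ is a prime power, or $d=6$, or $d\ne15$ is a product of two distinct odd primes;
\item properties {\rm(T)}, {\rm(G)}, {\rm(A)} are equivalent for every irreducible hypersurface of degree $d$ that is neither a plane curve nor a cone over a plane curve;
\item they are equivalent for all but finitely many irreducible plane curves of degree~$d$, counted up to projective equivalence.
\end{enumerate}
If these conditions hold and $d$ is not of the form $3q$ with $q\ge7$ prime, then there are no exceptional curves or hypersurfaces of degree $d$ at all. If $d=3q$ with $q\ge7$ prime, then an exceptional curve must be free and have a singular point that is not quasihomogeneous.
\end{theorem}

We do not know whether the finite set of exceptional curves of degree $3q$, $q\ge7$, is actually empty. This is the only case in which the existence of exceptional curves is left open.

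The positive part of Theorem~\ref{main} rests on a statement about arbitrary odd degrees.

\begin{theorem}\label{odd}
Let $d$ be odd and not divisible by $15$, and let $C$ be an irreducible hypersurface of degree $d$ with $\Phi_d\mid\Delta_C$. Then either $C$ is of torus type $(a,b)$ with $ab=d$, or $3\mid d$ and $C$ is a plane curve or a cone over a plane curve. In each degree, the plane curves for which the first alternative fails form finitely many projective classes. Each of them is free, with exponents $\frac12(d-3)$, $\frac12(d+1)$, and has a singular point that is not quasihomogeneous.
\end{theorem}

The negative part is given by three explicit constructions. The first one also shows that the theorem of \cite{CL} does not extend from ordinary cusps to higher ones.

\begin{theorem}\label{ex2q}
For each prime $q\ge5$, there are infinitely many projectively distinct irreducible plane curves of degree $2q$ that have the set of singularities $3(q-1)\bA_{q-1}$ and Alexander polynomial $\Phi_{2q}$ and are not of quasi-torus type.
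\end{theorem}

\begin{theorem}\label{ex15}
There are infinitely many projectively distinct irreducible plane curves of degree $15$ that have Alexander polynomial $\Phi_{15}$ and are not of quasi-torus type.
\end{theorem}

\begin{theorem}\label{excomp}
If $d$ is neither a prime power nor a product of two primes, then there are infinitely many projectively distinct exceptional plane curves of degree~$d$.
\end{theorem}

\subsection*{Contents of the paper}
In \S\ref{S.cover}, we write holomorphic $1$-forms on the cyclic covering as polynomial forms (cf.\ Dimca and Sticlaru \cite{DS}) and show that certain wedge products vanish for reasons of degree. The idea of obtaining a pencil on a cyclic multiple plane from a vanishing product goes back to de~Franchis and Comessatti, see \cite{CC}.

Theorem~\ref{odd} is proved in \S\ref{S.odd}. Most of the work concerns the case $3\mid d$, where the degree count falls short by one.

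Theorems~\ref{ex2q}--\ref{excomp} are proved in \S\ref{S.ex}. In the first two constructions, torus structures exist on a ramified covering of the plane, and only the traces of the corresponding $1$-forms descend. The third one generalizes the example of \cite{Kl}. The Main Theorem is deduced in \S\ref{S.main}; for plane sextics we use \cite{D2}.

\section{The cyclic covering}\label{S.cover}

Fix an irreducible hypersurface $C=\{f=0\}\subset\PP^n$ of degree $d$. The group $\mu_d$ acts on $F$ by scalar multiplication. We identify $F$ with the part $w\ne0$ of the normal variety $\bar X=\{w^d=f(x)\}\subset\PP^{n+1}$. Let $X\to\bar X$ be an equivariant projective resolution that is an isomorphism over the smooth locus.

The divisorial components of $X\smallsetminus F$ are numerically independent. Indeed, exactly one of them has positive degree with respect to the hyperplane class, and the others are exceptional over $\bar X$, so that the negativity lemma applies. By the Gysin sequence,
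\begin{equation}\label{H1}
H^1(X;\Z)=H^1(F;\Z).
\end{equation}
For $0<k<d$, let $V_k$ be the space of holomorphic $1$-forms $\omega$ on $X$ such that $\zeta^*\omega=\zeta^k\omega$ for all $\zeta\in\mu_d$. The corresponding eigenspace of $H^1(X;\C)$ is $V_k\oplus\overline{V_{d-k}}$. Hence the multiplicity $r_k$ of the root $e^{2\pi ik/d}$ of $\Delta_C$ is
\begin{equation}\label{mult}
r_k=\dim V_k+\dim V_{d-k}.
\end{equation}
If $n=2$, one also has, see \cite{Es,LV},
\begin{equation}\label{super}
r_k=h^1\bigl(\PP^2,\CJ_k(k-3)\bigr)+h^1\bigl(\PP^2,\CJ_{d-k}(d-k-3)\bigr),
\end{equation}
where $\CJ_k$ is the multiplier ideal of $\frac kdC$. At a simple singular point with Coxeter number $h$, this ideal is trivial if $\frac kd<\frac12+\frac1h$ and maximal if $\frac kd=\frac12+\frac1h$.

We grade polynomial differential forms on $\C^{n+1}$ by $\deg x_i=\deg\dd x_i=1$ and denote by $E$ the Euler vector field. A homogeneous form $\Theta$ of degree $e$ with $i_E\Theta=0$ satisfies
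\begin{equation}\label{euler}
e\,\Theta=i_E\,\dd\Theta.
\end{equation}

\begin{lemma}\label{forms}
Each $\omega\in V_k$ is the restriction to $F$ of a polynomial $1$-form $\eta$ of degree $k$ such that $i_E\eta=0$, the form $f^{-k/d}\eta$ is closed, and $\eta$ is proportional to $\dd f$ at each smooth point of the cone $\{f=0\}$.
\end{lemma}

\begin{proof}
Pull $\omega$ back by the multivalued map $x\mapsto x/f(x)^{1/d}$ and multiply the result by $f^{k/d}$. We get a single-valued form $\eta$ on $\{f\ne0\}$, homogeneous of degree $k$, with $i_E\eta=0$. Since $\omega$ is closed, so is $f^{-k/d}\eta$.

Near a smooth point of $C$ with, say, $x_0\ne0$, choose local coordinates $s=f/x_0^d$, $z_2,\dots,z_n$ on $\PP^n$. Then $w=s^{1/d},z_2,\dots,z_n$ are coordinates on $X$, and $\zeta$ acts by $w\mapsto\zeta^{-1}w$. Therefore,
\[
\omega=w^{d-k}\Bigl(A_1\frac{\dd s}s+\sum A_i\,\dd z_i\Bigr),
\qquad
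\eta=x_0^k\Bigl(A_1\,\dd s+s\sum A_i\,\dd z_i\Bigr),
\]
with all $A_i$ holomorphic in $(s,z)$. Thus $\eta$ is holomorphic and proportional to $\dd f$ at the smooth points of the cone. By Hartogs' theorem it extends to $\C^{n+1}$, and, being homogeneous, it is polynomial.
\end{proof}

\begin{corollary}\label{wedge}
Let $\omega_1\in V_k$ and $\omega_2\in V_l$. Then $\eta_1\wedge\eta_2=f\Theta$, where $\Theta$ is a polynomial $2$-form of degree $k+l-d$ with $i_E\Theta=0$. If $k+l\le d+2$, then $\omega_1\wedge\omega_2=0$.
\end{corollary}

\begin{proof}
The product vanishes on the cone by Lemma~\ref{forms}. There are no nonzero $3$-forms of degree at most $2$, so the last statement follows from \eqref{euler}.
\end{proof}

\begin{proposition}\label{pencil}
Let $\omega_1\in V_k$, $\gcd(k,d)=1$, and $\omega_2\in V_l$ be linearly independent forms with $\omega_1\wedge\omega_2=0$. Then:
\begin{enumerate}
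\item both forms are pulled back by an equivariant map $X\to B$, where $B$ is a curve with a faithful $\mu_d$-action and $B\to B/\mu_d\cong\PP^1$ has exactly three branch points;
\item if $d$ is odd and $d\ne15$, then $C$ is of torus type $(a,b)$ with $ab=d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Castelnuovo--de~Franchis theorem (see \cite{Cat} for arbitrary dimension), both forms are pulled back by a map with connected fibers onto a curve $B$ of genus at least two. The fibers are the leaves of the eigenform $\omega_1$. Hence $\mu_d$ acts on $B$, and the action is faithful since $\gcd(k,d)=1$. The curve $B/\mu_d$ is dominated by $\PP^n$, so it is rational. We obtain a pencil $t\colon\PP^n\dashrightarrow\PP^1$ without fixed components. Since $\C(B)$ is algebraically closed in $\C(X)$, the field $\C(t)$ is algebraically closed in $\C(\PP^n)$.

Such a pencil has at most two members that are proper powers, and if there are two, their exponents are coprime, cf.~\cite{CL}. Indeed, otherwise there is a nontrivial Galois covering of $\PP^1$ branched at two or three of these members only, with ramification indices dividing the exponents. (For three points, take a nontrivial finite quotient of the triangle group.) Its normalized pull-back to $\PP^n$ is unramified in codimension one, hence trivial, and $\C(t)$ is not algebraically closed in $\C(\PP^n)$.

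Choose a Kummer generator $y$ of $\C(B)/\C(t)$ with the same character as the function $1/x_0$ on $F$. Write $y^d=\prod P_i^{e_i}$, where the $P_i$ are distinct members of the pencil and $\sum e_i=0$. This product equals $f$ times the $d$-th power of a homogeneous rational function, and the $P_i$ are pairwise coprime. So one of them, say $P_0$, has the form $f^mh^d$ with $m\ge1$, and $\gcd(e_0,d)=1$. Each other $P_i$ is a power with exponent $d/\gcd(d,e_i)$.

The branch points of $B\to\PP^1$ correspond to the $P_i$ with $d\nmid e_i$. There are at least three of them, as $B$ is not rational. By the above, there are exactly three: $P_0$, $P_1=u^a$, and $P_2=v^b$, where $a,b\ge2$ are the orders of $e_1,e_2$ in $\Z/d$, and $\gcd(a,b)=1$. This proves (1). Since $e_1+e_2\equiv-e_0$ generates $\Z/d$, we have $d=ab$.

After rescaling, $u^a-v^b=f^mh^d$. Put $s=m+\deg h$, so that $\deg u=bs$ and $\deg v=as$. We must show that $s=1$, and we argue as in the Mason--Stothers theorem. The nonzero form $\rho=av\,\dd u-bu\,\dd v$ has degree $(a+b)s$ and satisfies
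\[
i_E\rho=0,\qquad u^{a-1}\rho=v\,\dd P_0-bP_0\,\dd v.
\]
Hence $\rho$ is divisible by $f^{m-1}h^{d-1}$, a polynomial of degree at least $(d-1)(s-1)$. The quotient is annihilated by $i_E$, so its degree is at least $2$. Thus,
\[
(a+b)s\ge(d-1)(s-1)+2.
\]
If $d$ is odd, then $d-1>a+b$. So, if this inequality holds for some $s\ge2$, it holds for $s=2$, where it reads $(a-2)(b-2)\le3$. This forces $d=15$.
\end{proof}

\begin{corollary}\label{simple}
If $d$ is odd, then $\Phi_d^2$ does not divide $\Delta_C$.
\end{corollary}

\begin{proof}
Let $k=\frac12(d+1)$. If $r_k\ge2$, then $V_k\cup V_{d-k}$ contains two independent forms, and their product vanishes by Corollary~\ref{wedge}. By Proposition~\ref{pencil}(1), the $k$-th eigenspace of $H^1(B;\C)$ has dimension at least two. However, it embeds into the first cohomology of a nontrivial rank one local system on a thrice punctured sphere, which has dimension one.
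\end{proof}

\section{Proof of Theorem \ref{odd}}\label{S.odd}

Let $C$ be as in the theorem. Since $d$ is not a prime power, $d\ge21$.

\begin{definition}
Assume that $3\mid d$, and put $k_1=\frac12(d+1)$, $k_2=\frac12(d+5)$. An irreducible hypersurface of degree $d$ is called \emph{critical} if $V_{d-k_1}=V_{d-k_2}=0$ and the spaces $V_{k_1}$, $V_{k_2}$ are spanned by forms $\omega_1$, $\omega_2$, respectively, with $\omega_1\wedge\omega_2\ne0$.
\end{definition}

\begin{lemma}\label{dichotomy}
Either $C$ is of torus type $(a,b)$ with $ab=d$, or $3\mid d$ and $C$ is critical.
\end{lemma}

\begin{proof}
Let $j=3$ if $3\nmid d$ and $j=5$ otherwise. The numbers $\frac12(d\pm1)$ and $\frac12(d\pm j)$ are prime to $d$. By \eqref{mult}, there are nonzero forms $\omega_1\in V_k$ and $\omega_2\in V_l$ with $k=\frac12(d\pm1)$ and $l=\frac12(d\pm j)$ for some choice of the two signs. If their product vanishes, Proposition~\ref{pencil}(2) applies. Otherwise, $k+l\ge d+3$ by Corollary~\ref{wedge}. Then $j=5$ and $(k,l)=(k_1,k_2)$, and $C$ is critical by Corollary~\ref{simple}.
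\end{proof}

For a critical hypersurface, $\eta_1\wedge\eta_2=f\Theta$ with $\Theta\ne0$ of degree $3$. By \eqref{euler}, $\Theta=i_E\theta$ for a $3$-form $\theta$ with constant coefficients. Note that, for a holomorphic vector field $\xi$,
\begin{equation}\label{kernel}
i_\xi\Theta=0\quad\Longrightarrow\quad f\mid\xi(f).
\end{equation}
Indeed, $i_\xi\Theta=0$ implies $\eta_1(\xi)=0$. At a generic point of the cone $\{f=0\}$, the form $\eta_1$ is a multiple of $\dd f$, and this multiple is nonzero because $\deg\eta_1<d$.

\begin{lemma}\label{cone}
A critical hypersurface is a critical plane curve or a cone over one. A critical plane curve is free, with exponents $k_1-2$ and $k_2-2$.
\end{lemma}

\begin{proof}
Since $\Theta\wedge\Theta=0$, we have $i_y\theta\wedge i_y\theta=0$ for each vector $y$, and hence $i_y\theta\wedge i_z\theta=0$ for all $y,z$. Choose coordinates so that $i_{\partial_0}\theta=\dd x_1\wedge\dd x_2$, and write
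\[
\theta=(\dd x_0+\alpha)\wedge\dd x_1\wedge\dd x_2+\dd x_1\wedge\beta_1+\dd x_2\wedge\beta_2+\gamma,
\]
where $\alpha,\beta_1,\beta_2,\gamma$ involve only the $\dd x_i$ with $i\ge3$. The relations $\dd x_1\wedge\dd x_2\wedge i_{\partial_i}\theta=0$, $i\ge1$, give $\beta_1=\beta_2=\gamma=0$. Thus, in suitable coordinates, $\theta$ is the form $\vol=\dd x_0\wedge\dd x_1\wedge\dd x_2$. By \eqref{kernel}, $\partial f/\partial x_i=0$ for $i\ge3$. So $C$ is a cone over a plane curve, and this curve has the same spaces $V_k$.

Now let $n=2$. By \eqref{euler}, $\eta_i=i_Ei_{\delta_i}\vol$ for vector fields $\delta_i$ with coefficients of degree $k_i-2$. Since $f$ divides $\eta_i\wedge\dd f$, it divides $\delta_i(f)$. The identity $\eta_1\wedge\eta_2=f\,i_E\vol$ means that $\det(E,\delta_1,\delta_2)=\pm f$. This is Saito's criterion of freeness \cite{Sa}.
\end{proof}

\begin{proposition}\label{rigid}
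Up to projective equivalence, there are only finitely many critical plane curves of a given degree.
\end{proposition}

\begin{proof}
Apply equivariant resolution to the total space of the surfaces $\bar X$, and use generic smoothness and Noetherian induction. This splits the space of irreducible ternary forms of degree $d$ into finitely many smooth connected strata, over each of which the surfaces $X$ form a smooth projective family with a $\mu_d$-action. The numbers $\dim V_k$ and the cup product are locally constant in such a family. So, if one form in a stratum is critical, all of them are. It suffices to show that, for any holomorphic family $f_\tau$ in such a stratum parametrized by a disk $T$, the curves $\{f_\tau=0\}$ are projectively equivalent.

Let $\pi\colon\CX\to T$ be the corresponding family. One has $H^1(\CX;\C)=H^1(X_\tau;\C)$ and $H^1(\CX,\CO)=H^0(T,R^1\pi_*\CO)$. The $k_i$-th eigenspace of the latter group is zero, since $V_{d-k_i}=0$ on each fiber. The exact sequence $0\to\C\to\CO\to\dd\CO\to0$ now shows that a generator of the $k_i$-th eigenspace of $H^1(\CX;\C)$ is represented by a closed holomorphic eigenform $\omega_i$ on the threefold $\CX$. Its restriction to each fiber spans $V_{k_i}$.

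The proof of Lemma~\ref{forms} applies to these forms, with $\tau$ as an additional coordinate of degree zero. We get $1$-forms $\eta_1,\eta_2$ on $\C^3\times T$, polynomial in $x$ and proportional to the total differential $\dd f$ along $\{f=0\}$. As before, $\eta_1\wedge\eta_2=f\Theta$, where $\Theta$ has degree $3$, $i_E\Theta=0$, and \eqref{kernel} holds.

Write $\Theta=\Theta_0+\dd\tau\wedge\Theta_1$, with $\Theta_0,\Theta_1$ free of $\dd\tau$. By \eqref{euler}, $\Theta_0=c(\tau)\,i_E\vol$, where $c$ has no zeros, and $\Theta_1=i_Ei_{L(\tau)}\vol$, where $L(\tau)$ is a \emph{linear} vector field on $\C^3$. Thus, for a suitable choice of the sign,
\[
\Theta=i_Ei_\xi(\dd\tau\wedge\vol),\qquad \xi=c(\tau)\,\partial_\tau\pm L(\tau).
\]
In particular, $i_\xi\Theta=0$, and $\xi$ is tangent to $\{f=0\}$. The flow of $\xi/c$ identifies the fibers $\C^3\times\{\tau\}$ by linear maps that take the cones $\{f_\tau=0\}$ to each other.
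\end{proof}

\begin{proposition}\label{nonqh}
A critical plane curve has a singular point that is not quasihomogeneous.
\end{proposition}

\begin{proof}
Assume the contrary, and let $P$ be a singular point. Restrict $f,\eta_1,\eta_2$ to an affine chart, and choose local coordinates $(x,y)$ at $P$ in which $f$ is quasihomogeneous of degree $1$, with weights $w_1,w_2$. Let $\varepsilon=w_1x\,\dd y-w_2y\,\dd x$, so that $\dd f\wedge\varepsilon=f\,\dd x\wedge\dd y$. The products $\eta_i\wedge\dd f$ and $\eta_i\wedge\varepsilon$ vanish on $C$. Hence $\eta_i=A_i\,\dd f+B_i\varepsilon$ with $A_i,B_i$ holomorphic. Since $\Theta$ has no zeros in the chart, $A_1B_2-A_2B_1$ is a unit, and $B_i(P)\ne0$ for some $i$.

The form $f^{-k_i/d}\eta_i$ is closed, that is, $\dd\eta_i=(k_i/d)B_i\,\dd x\wedge\dd y$. On the other hand, direct differentiation gives $\dd\eta_i=(w_1+w_2)B_i\,\dd x\wedge\dd y$ at $P$. Thus $w_1+w_2=k_i/d>\frac12$. It follows that $P$ is a simple singular point, and its Coxeter number $h$ is given by $\frac12+\frac1h=k_i/d$. As $2d/5$ is not an integer, $i=1$ and $h=2d\ge42$. So $P$ is either a double point $\bA_{2d-1}$, with $\delta$-invariant $d$, or a triple point $\bD_{d+1}$, with $\delta$-invariant $\frac12(d+3)$.

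Let $\Sigma$ be the set of singular points. By the genus formula,
\[
|\Sigma|\le\frac{(d-1)(d-2)}{d+3}<d-5.
\]
The ideal $\CJ_{d-k_1}$ is trivial, and $\CJ_{k_1}$ is the ideal of $\Sigma$. By \eqref{super}, $\Sigma$ fails to impose independent conditions on the curves of degree $m=\frac12(d-5)$. A set of at most $2m+1$ points with this property contains $m+2=\frac12(d-1)$ collinear points, see \cite[Proposition~1]{EGH}. By B\'ezout's theorem, at most one of these points is triple. The sum of their $\delta$-invariants is then at least $\frac12d(d-3)+\frac12(d+3)$, which exceeds the arithmetic genus $\frac12(d-1)(d-2)$. This contradicts the irreducibility of $C$.
\end{proof}

Theorem~\ref{odd} follows from Lemmas~\ref{dichotomy} and~\ref{cone} and Propositions~\ref{rigid} and~\ref{nonqh}.\qed

\section{Proof of Theorems \ref{ex2q}--\ref{excomp}}\label{S.ex}

In each case, we construct an irreducible weighted homogeneous polynomial $G(y_0,\dots,y_m)$ of degree $d$, with positive integral weights and $\deg y_0=1$. Then we let
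\begin{equation}\label{subst}
f=G(g_0,\dots,g_m),
\end{equation}
where the $g_i$ are generic ternary forms with $\deg g_i=\deg y_i$. One can assume that $g_0=x_0$.

\begin{lemma}\label{bertini}
The form $f$ is irreducible. Furthermore, for a Zariski dense set of tuples $g$, the map
\[
(g_1,\dots,g_m)\colon\{x_0=1\}\smallsetminus C\longrightarrow\{y_0=1\}\smallsetminus\{G=0\}
\]
induces an isomorphism of the fundamental groups.
\end{lemma}

\begin{proof}
For any $g$, consider the hypersurface $G(1,g_1(x)+z_1,\dots,g_m(x)+z_m)=0$ in $\C^2\times\C^m$. An automorphism of the ambient space takes it to the cylinder over $\{G(1,y_1,\dots,y_m)=0\}$, which is reduced and irreducible. A generic plane in $\C^2\times\C^m$ is the graph $z=\ell(x)$ of an affine map. By the theorems of Bertini and Zariski (see \cite{HL}), the section by this plane is reduced and irreducible, and the inclusion of its complement induces an isomorphism of the fundamental groups. Passing to the section amounts to replacing $g$ with $g+\ell$. It remains to note that $x_0\nmid f$ for generic $g$, since $y_0\nmid G$, and that irreducibility is an open condition.
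\end{proof}

Since $\dim GL_3(\C)=9$, the forms \eqref{subst} define infinitely many projectively distinct curves as soon as they fill a set of dimension at least $10$.

For coprime $a,b\ge2$, let $\Gamma_{a,b}$ be the smooth projective model of the curve $u^a-v^b=1$, and let $\rho=av\,\dd u-bu\,\dd v=-bu^{1-a}\dd v$. At the only point at infinity, $u$ and $v$ have poles of orders $b$ and $a$, and $\rho$ has order $ab-a-b-1$. Hence $\rho$ is holomorphic on $\Gamma_{a,b}$, and so is $v\rho$ whenever $2a+b<ab$.

\begin{lemma}\label{noquasi}
Let $d=ab\ne6$, where $a<b$ are primes. Assume that $\Delta_C=\Phi_d$ and that there are forms $\omega\in V_{a+b}$ and $\omega'\in V_{2a+b}$ with $\omega\wedge\omega'\ne0$. Then $C$ is not of quasi-torus type.
\end{lemma}

\begin{proof}
For reasons of degree, a quasi-torus structure would have the form $fh^{ab}=u^a-v^b$ with the given $a,b$. It defines a map $(u/h^b,v/h^a)\colon X\dashrightarrow\Gamma_{a,b}$, which is nonconstant since $f$ is not a power. The pull-backs of $\rho$ and $v\rho$ span the one-dimensional spaces $V_{a+b}$ and $V_{2a+b}$, and their product is zero. This is a contradiction.
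\end{proof}

We will use the standard fact that a rational $1$-form on a smooth projective variety is holomorphic if its pull-back to a smooth projective generically finite covering is holomorphic.

\subsection{Proof of Theorem \ref{ex2q}}\label{s.2q}
Consider the symmetric polynomial
\[
\Psi=t_1^{2q}+t_2^{2q}+t_3^{2q}-2(t_1^qt_2^q+t_1^qt_3^q+t_2^qt_3^q).
\]
The curve $\{\Psi=0\}$ is well known, see \cite{Co} and cf.~\cite{ACL}. It has three torus structures,
\[
\Psi=u_i^2-4v_i^q,\qquad u_i=t_j^q+t_k^q-t_i^q,\quad v_i=t_jt_k,\qquad\{i,j,k\}=\{1,2,3\},
\]
which are permuted by $\mathbb S_3$. We pass to the quotient and define $G$ by $\Psi=G(y_0,y_1,y_2)$, where $y_0,y_1,y_2$ are the elementary symmetric functions of $t$, of degrees $1,2,3$.

The curve $\{\Psi=0\}$ is the preimage of a smooth conic under $t_i\mapsto t_i^q$, so it is smooth outside the coordinate triangle. It meets the line $t_i=0$ at the points with $t_j^q=t_k^q$. These points are of type $\bA_{q-1}$, as $u_i,v_i$ are local coordinates there. Since $q$ is odd, the curve is the image of the Fermat curve $s_1^q+s_2^q+s_3^q=0$ under $t_i=s_i^2$. Hence $\Psi$ is irreducible, and so is $G$.

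The map $t\mapsto y$ is \'etale away from the mirrors $t_i=t_j$. On the mirror $t_1=t_2$ one has $\Psi=t_3^q(t_3^q-4t_1^q)$. At a zero of this function other than the origin, $t_1+t_2$, $(t_1-t_2)^2$, and $t_3$ are local coordinates on the quotient. The derivative of $\Psi$ in the third coordinate (if $t_3\ne0$) or in the second one (if $t_3=0$) does not vanish. Thus, away from the origin, the singular locus of $\{G=0\}$ is
\[
y_2=M(y_0,y_1)=0,\qquad\text{where }M(t_1+t_2,t_1t_2)=\frac{t_1^q-t_2^q}{t_1-t_2},
\]
and its transversal type is $\bA_{q-1}$.

A generic map $g\colon\C^3\smallsetminus0\to\C^3$ misses the origin and is transversal to both strata of $\{G=0\}\smallsetminus0$. Hence the singular locus $\Sigma$ of $C$ consists of $3(q-1)$ points of type $\bA_{q-1}$ and is a complete intersection of curves of degrees $3$ and $q-1$. The ideal $\CJ_{q-2}$ is trivial, $\CJ_{q+2}$ is the ideal of $\Sigma$, and the Koszul resolution gives $h^1(\CJ_{q+2}(q-1))=1$. By \eqref{super}, $\Delta_C=\Phi_{2q}$.

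Let $\rho_i=2v_i\,\dd u_i-qu_i\,\dd v_i$. The forms $\sum\rho_i$ and $\sum v_i\rho_i$ are holomorphic on a smooth projective model of $\{\Psi=1\}$. They are symmetric, so they descend to $\{G=1\}$ and pull back to forms $\omega\in V_{q+2}$ and $\omega'\in V_{q+4}$. At the points of the plane $t_1=0$, one has $v_2=v_3=0$ and
\[
\rho_1=q(t_2^q-t_3^q)(t_3\,\dd t_2-t_2\,\dd t_3),\qquad
\rho_2+\rho_3=-q(t_2^q-t_3^q)(t_2-t_3)\,\dd t_1.
\]
There, the product $\sum\rho_i\wedge\sum v_i\rho_i$ equals $v_1(\rho_2+\rho_3)\wedge\rho_1$, which is not identically zero. This product is homogeneous and annihilated by $i_E$, so its restriction to $\{\Psi=1\}$ is also nonzero. Hence $\omega\wedge\omega'\ne0$, and Lemma~\ref{noquasi} applies.

Finally, $G$ depends on $y_2$, since $G(y_0,y_1,0)=(y_0^2-4y_1)M^2$ is reducible. So, for fixed generic $g_0,g_1$, the map $g_2\mapsto f$ is finite-to-one on the $10$-dimensional space of cubic forms.\qed

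\subsection{Proof of Theorem \ref{ex15}}\label{s.15}
We look for two conjugate torus structures. Let $P,Q,R,D$ have degrees $3,5,2,6$, respectively, and put
\[
u_\pm=Q\pm R\sqrt D,\qquad v_\pm=P\pm\sqrt D.
\]
Let $c,c'$ be the roots of $z^2+10z+5$. If
\begin{equation}\label{Y}
R(3Q^2+R^2D)=(D-cP^2)(D-c'P^2),
\end{equation}
then $u_+^3-v_+^5=u_-^3-v_-^5=G$, where
\[
G=Q^3+3QR^2D-P^5-10P^3D-5PD^2.
\]
Let $Y\subset\C^4$ be the hypersurface \eqref{Y}. To parametrize it, put $\kappa=c-c'$ and choose constants $\beta,\nu$ with $3\beta^2=-c$ and $\kappa\nu^2-18\beta\nu=27$. For variables $y_0,y_1,y_2$ of degrees $1,1,2$, let
\begin{gather*}
R=3y_0^2+y_2,\qquad P=\nu y_0^3+y_1y_2,\qquad N=(R^3+6\beta PRy_0-\kappa P^2)/y_2,\\
Q=\beta PR+Ny_0,\qquad D=cP^2+RN.
\end{gather*}
By the choice of $\nu$, the function $N$ is a polynomial. Equation \eqref{Y} holds, since
\[
3Q^2+R^2D=N(R^3+6\beta PRy_0+3Ny_0^2)=N(\kappa P^2+RN).
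\]
The same formulas can be solved successively for $N,y_0,y_2,y_1$, and the map $\C^3\to Y$ is an open embedding on $\{RNy_2\ne0\}$. From now on, $G$ is regarded as a polynomial in $y$, of degree $15$.

\begin{lemma}
The polynomial $G$ is irreducible.
\end{lemma}

\begin{proof}
First, we show that no component of $\{G=0\}$ lies in $\{y_2RND=0\}$.

On the plane $y_2=0$, the functions $P,R$ do not depend on $y_1$, and $N$ is linear in $y_1$, with the leading coefficient $(18\beta-2\kappa\nu)y_0^3$. One has $(18\beta-2\kappa\nu)^2=-108c'\ne0$. So $Q^3$ has degree $3$ in $y_1$, whereas the other terms of $G$ have degree at most $2$.

On the surface $R=0$, one has $P=y_0^2(\nu y_0-3y_1)$, $Q=\kappa P^2/(3y_0)$, and $D=cP^2$. Hence $G$ has degree $6$ in $y_1$.

Where $y_2\ne0$, the functions $y_0,P,R$ are coordinates. In these coordinates, the surface $N=0$ is given by $R^3+6\beta PRy_0-\kappa P^2=0$; it is irreducible and dominates the $(P,R)$-plane. On this surface,
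\[
G=\tfrac83\beta c\,P^3R^3-(1+10c+5c^2)P^5\not\equiv0.
\]

Finally, the subset $D=G=0$ of $Y$ is given by $Q^3=P^5$ and $3RQ^2=5P^4$. It has dimension one, so it cannot contain the image of a surface meeting $\{RNy_2\ne0\}$.

It remains to show that the divisor of $G$ on $Y\cap\{D\ne0\}$ is reduced and irreducible. The \'etale double covering given by $\sqrt D$ is the variety $\{u_+^3-v_+^5=u_-^3-v_-^5,\ v_+\ne v_-\}$. On it, the divisor of $G$ is an open subset of the product of two copies of the irreducible curve $u^3=v^5$.
\end{proof}

The double covering of $X$ given by $\sqrt D$ has two rational maps $(u_\pm,v_\pm)$ to $\Gamma_{3,5}$. Let $\rho_\pm$ be the pull-backs of $\rho$. The sums $\omega=\rho_++\rho_-$ and $\omega'=v_+\rho_++v_-\rho_-$ descend to elements of $V_8$ and $V_{11}$, and
\[
\omega\wedge\omega'=25\,(v_--v_+)\,\frac{\dd v_+\wedge\dd v_-}{u_+^2u_-^2}.
\]
The functions $u_\pm$, and hence $y_0,y_1,y_2$, are algebraic over $\C(v_+,v_-,G)$. So $v_+,v_-,G$ are algebraically independent. By homogeneity, $v_+$ and $v_-$ are independent on $F$, and $\omega\wedge\omega'\ne0$. By Corollary~\ref{simple}, $\Delta_C=\Phi_{15}$, and Lemma~\ref{noquasi} applies.

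The triple $g$ depends on $12$ parameters, so it suffices to show that the differential of $g\mapsto f$ is injective at a generic point. Let $\dot g$ be a variation with $\dot f=0$, and let $(u,v)$ be either of the pairs $(u_\pm,v_\pm)$. Then
\[
3u^2\bigl(\sqrt D\,\dot u\bigr)=5v^4\bigl(\sqrt D\,\dot v\bigr)
\]
in the normalization $S$ of $\C[x_0,x_1,x_2][\sqrt D]$. The elements $u,v\in S$ have no common prime divisor, as $f$ has order at most $2$ along each prime divisor. Hence $\sqrt D\,\dot v/u^2\in S$. This element has degree $6-10<0$, so $\dot v=\dot u=0$. Thus the variations of $P,Q,R,D$ vanish. Since the $y_i$ are rational functions of $P,Q,R,D$, we get $\dot g=0$.\qed

\subsection{Proof of Theorem \ref{excomp}}\label{s.comp}
Let $a$ be the smallest prime divisor of $d$, and let $b$ be another prime divisor. Write $d=ab(s-1)$. By the assumption, $s-1>1$, so $s-1\ge a$. Take variables $y_0,y_1,y_2,y_3$ of degrees $1$, $s$, $a(s-a)$, $b(s-a)$, and let
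\[
v=y_1^a+y_0^{a^2}y_2,\qquad
u=\sum_{0\le j<b/a}\binom{b/a}{j}y_1^{b-aj}y_0^{a^2j}y_2^j+y_0^{ab}y_3.
\]
The sum is a truncation of the binomial series for $v^{b/a}$, and the omitted terms are divisible by $y_0^{ab+1}$. Hence $G=(u^a-v^b)/y_0^{ab}$ is a polynomial of degree $d$, and
\begin{equation}\label{infinity}
G|_{y_0=0}=a\,y_1^{b(a-1)}y_3.
\end{equation}
On the space $y_0=1$, the functions $y_1,u,v$ are global coordinates, and $G=u^a-v^b$. So $G$ is irreducible. The curve $C$ is of quasi-torus type; hence $X$ dominates $\Gamma_{a,b}$ and $\Delta_C\ne1$.

Let $g$ be in the dense set given by Lemma~\ref{bertini}. Then the group of the affine part of $\PP^2\smallsetminus C$ is $\pi_1(\C^2\smallsetminus\{u^a=v^b\})$, the group of the $(a,b)$ torus knot. The function $u^a/v^b$ identifies its quotient by the center with the orbifold fundamental group $\langle\alpha,\beta\mid\alpha^a=\beta^b=1\rangle$ of $\PP^1\smallsetminus\{1\}$, in which $\alpha\beta$ is a loop about $1$. The function $u^a/v^b-1$ vanishes to order $ab$ along the line $x_0=0$. So a meridian of this line is mapped to a conjugate of $(\alpha\beta)^{\pm ab}$.

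A free product $\Z/a'*\Z/b'$ with $a',b'\ge2$ has trivial center. Therefore, an epimorphism from $\pi_1(\PP^2\smallsetminus C)$ onto it would factor through the triangle group
\[
\langle\alpha,\beta\mid\alpha^a=\beta^b=(\alpha\beta)^{ab}=1\rangle.
\]
Every action of this group on a tree has a fixed point \cite[\S I.6]{Se}, so its image in the free product lies in a conjugate of a factor. Thus (G) fails, and $C$ is not of torus type. Being of torus type is a constructible condition, so the conclusion holds for generic $g$.

Finally, with the other forms fixed, the map $g_3\mapsto f$ is finite-to-one. Since $\deg g_3\ge3$, the form $g_3$ depends on at least $10$ parameters.\qed

\section{Proof of Theorem \ref{main}}\label{S.main}

\begin{lemma}\label{six}
There are no exceptional hypersurfaces of degree $6$.
\end{lemma}

\begin{proof}
For $n=2$, this is the main theorem of \cite{D2}. Let $n\ge3$ and $\Delta_C\ne1$. The group $\mu_6$ acts on the elliptic curve $\Gamma=\Gamma_{2,3}$ by $(u,v)\mapsto(\zeta^3u,\zeta^2v)$, with a single fixed point. So an equivariant morphism $X\to\Gamma$ is determined by its action on $H_1$, and there are at most countably many such morphisms. Each nonconstant one is given by homogeneous rational functions $u,v$ of degrees $3,2$ with $u^2-v^3=f$.

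Take a very general plane $\Pi\subset\PP^n$, so that the numerator and the denominator of each of these functions $v$ remain coprime on $\Pi$. The sextic $C\cap\Pi$ has a torus structure, which defines an equivariant morphism $X_\Pi\to\Gamma$ from its cyclic covering. By Zariski's theorem and \eqref{H1}, the map $\operatorname{Alb}X_\Pi\to\operatorname{Alb}X$ is an isomorphism. Hence the morphism extends uniquely, and therefore equivariantly, to $X$. The function $v$ of the extension is a polynomial on $\Pi$. So $v$ is a polynomial, and then so is $u$.
\end{proof}

Assume that $d$ is as in \ref{main}(1). If $d$ is a prime power, then $\Delta_C=1$ and $C$ is not exceptional. The case $d=6$ is Lemma~\ref{six}. If $d=pq$, then $\Delta_C$ is a power of $\Phi_d$, and Theorem~\ref{odd} applies. This proves (2), (3), and the last two assertions of the theorem.

Now assume that $d$ is not as in \ref{main}(1). Then $d$ is covered by one of Theorems~\ref{ex2q}--\ref{excomp}, and (3) fails. To disprove (2), use the same polynomial $G$, but take for the $g_i$ in \eqref{subst} generic forms in four variables. A generic plane section of the resulting surface $C\subset\PP^3$ is one of the exceptional curves of \S\ref{S.ex}. Hence $C$ is irreducible and exceptional.

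If $C$ were a cone, each of its plane sections would be either reduced and irreducible or supported on a union of lines. Consider the section by the plane $g_0=0$.
\begin{itemize}
\item In \S\ref{s.2q}, the polynomial $G(0,y_1,y_2)$ is a product of factors of the form $y_1$, $y_2$, or $y_1^3-\lambda y_2^2$. So the components of the section have degrees $2$, $3$, or $6$, whereas $d\ge10$.
\item In \S\ref{s.15}, the polynomial $G(0,y_1,y_2)$ is divisible by $y_2$. So the section contains a smooth conic.
\item In \S\ref{s.comp}, the section consists of the smooth curves $g_1=0$ and $g_3=0$, both of degree at least $3$, see \eqref{infinity}.
\end{itemize}
In each case $C$ is not a cone, and (2) fails.\qed

\end{document}
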